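# Connected domination below the harmonic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected dominating set of a graph is a vertex set that induces a connected subgraph and meets every closed neighborhood. The known general bounds on its minimum size, like those for domination and set cover, carry a factor $\ln k+O(1)$, where $k$ is the size of a neighborhood. We show that an unbounded quantity can be subtracted from this factor. Every connected graph with $n$ vertices and large minimum degree $\delta$ has a connected dominating set with at most $(\ln\delta-\frac1{10}\ln\ln\ln\delta)\,n/\delta$ vertices. The proof is a randomized polynomial-time rounding algorithm. It yields the same saving in the approximation ratios for connected domination and for weighted set cover.

## 1 Introduction

A vertex set of a graph is *dominating* if it meets the closed neighborhood $N[v]$ of every vertex $v$. It is a *connected dominating set* (CDS) if it also induces a connected subgraph. We write $\gamma$ and $\gamma_c$ for the least sizes of such sets. A connected graph with $n\ge3$ vertices has a spanning tree with $n-\gamma_c$ leaves and none with more. Computing $\gamma_c$ is NP-hard [9].

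Goto and Kobayashi [12] determined $\gamma_c$ for rectangular grids. There the answer agrees, up to boundary terms, with the bound obtained by counting how many new vertices each member of a CDS can dominate. We ask how far $\gamma_c$ can be from a counting bound in an arbitrary graph. The standard answer, which goes back to the 1970s, is a factor of about $H(k)=1+\frac12+\dots+\frac1k=\ln k+O(1)$. We prove that this is not the truth up to an additive constant.

**Previous Results and Our Results.** Let $\delta$ and $\Delta$ be the minimum and maximum degree. Arnautov [3], Payan [22] and Lovász [21] showed that
$$\gamma\le \frac{\ln(\delta+1)+1}{\delta+1}\,n .$$
For connected graphs, Kleitman and West [19] proved $\gamma_c=O(n\ln\delta/\delta)$, and Caro, West and Yuster [4] obtained leading constant 1. Alon [2] improved the error term to
$$\gamma_c\le \frac{\ln(\delta+1)+4}{\delta+1}\,n-2 .$$
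The leading term is optimal [1]. A minimum CDS can be approximated within $\ln\Delta+O(1)$ [14, 23].

For set cover with sets of size at most $k$, the greedy algorithm has ratio $H(k)$ [5, 18, 21, 26]. For unit costs this was lowered to $H(k)-\frac12$ [6], and later to about $H(k)-0.64$ for large $k$ [8]. For arbitrary costs, the improvements in [15, 16] tend to zero as $k$ grows. Trevisan [27] showed that a ratio of $\ln k-O(\ln\ln k)$ is NP-hard to achieve. To our knowledge, no earlier general bound for any of these problems saves an unbounded amount.

Define
$$\beta(K)=\ln K-\tfrac1{10}\ln\ln\ln K .$$
A *fractional dominating set* assigns numbers $x_v\ge0$ to the vertices so that each closed neighborhood has total at least 1. Below, $K_0$ is an absolute constant.

**Theorem 1.1.** *Let $G$ be a connected graph with $n$ vertices, let $x$ be a fractional dominating set with total $W$, and let $K\ge\max\{K_0,n/W\}$. A randomized polynomial-time algorithm finds a CDS of expected size at most $\beta(K)W$. In particular:*

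1. *if $\delta\ge K_0$, then $\displaystyle\gamma\le\gamma_c\le\Big(\ln\delta-\tfrac1{10}\ln\ln\ln\delta\Big)\frac n\delta$;*
2. *if $\Delta\ge K_0$, then a minimum CDS can be approximated with expected ratio $\beta(\Delta+1)$.*

**Theorem 1.2.** *Consider a weighted set cover instance whose sets have at most $k$ elements, where $k\ge K_0$. From a fractional cover of cost $W$, a randomized polynomial-time algorithm finds a cover of expected cost at most $\beta(k)W$. Thus both the approximation ratio and the integrality gap are at most $\ln k-\frac1{10}\ln\ln\ln k$.*

When neighborhoods overlap little, the same proof gives the correct order of the saving.

**Theorem 1.3.** *Fix $0<\varepsilon\le\frac13$, and consider connected graphs in which the closed neighborhoods of any two distinct vertices share at most $\delta^{1-\varepsilon}$ vertices. For large $\delta$, all of them satisfy*
$$\gamma_c\le(\ln\delta-\tfrac14\ln\ln\delta)\,n/\delta .$$
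*Some of them, with $\delta$ arbitrarily large, satisfy $\gamma\ge(\ln\delta-2\ln\ln\delta-2)\,n/\delta$.*

We do not determine the saving for general graphs. It lies between the orders $\ln\ln\ln\delta$ and $\ln\ln\delta$. The constant $K_0$ is very large, so the theorems add nothing for small degrees.

**Our Ideas.** The classical argument samples from $x$ for about $\ln K$ rounds, at cost $W$ per round. We replace the last $\ln d$ rounds, for a slowly growing $d$, by greedy selections of total cost $O(W)$.

If the sets barely overlap, elements survive the sampling almost independently. Almost every survivor then lies in a set with unusually many survivors, and greedy selection exploits this. Gains under small overlaps are familiar from the nibble method [7]. The difficulty is to obtain a gain with no assumption on overlaps, and we use two observations.

First, overlaps increase the second moment of the number of survivors in a set, while the greedy rule keeps that moment bounded. An energy-increment argument over many time scales then finds a round at which almost all overlaps are tiny compared with the reciprocal of the remaining time. We call such a round *regular*.

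Second, in the analysis an element covered greedily keeps its weight instead of losing it. Products of weights are then nearly martingales, however the greedy selections depend on one another.

**Related Results.** Srinivasan and Narayanaswamy [25] gave lower bounds for grids, and Griggs [13] gave the asymptotics of $\gamma_c$ for hypercubes. For small minimum degree, see [19] and the recent bounds of Jahanbekam [17]. Li and Zhou [20] study the difference $\gamma_c-\gamma$. Slavík [24] showed that the greedy ratio for unit-cost set cover is $\ln N-\ln\ln N+O(1)$, where $N$ is the total number of elements. That bound gives nothing in terms of $k$ alone.

## 2 Notation and Definitions

A *covering system* has a finite set $U$ of *elements* and a finite set of *points*. Each point $z$ has a *mass* $x(z)>0$ and a *cost* $w(z)>0$. Each element $u$ has a set $A_u$ of points with total mass $x(A_u)=1$. A *cover* is a set of points meeting every $A_u$. Put
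$$W=\sum_z x(z)w(z),\qquad c_u=\sum_{z\in A_u}x(z)w(z),\qquad \omega(a,b)=x(A_a\cap A_b).$$
We call $\omega(a,b)$ the *overlap* of $a$ and $b$. The system is *$K$-bounded* if $\sum_u c_u\le KW$.

A fractional set cover $(x_S)$ gives a covering system as follows. Sets of cost zero are bought in advance. For each element $u$, choose numbers $x_{u,S}\in[0,x_S]$, for $S\ni u$, with sum 1. Cut each interval $[0,x_S]$ at all the numbers $x_{u,S}$. Every resulting interval of positive length is a point, whose mass is its length and whose cost is that of $S$. It belongs to $A_u$ if $u\in S$ and it lies in $[0,x_{u,S}]$. Selecting the point means buying $S$.

If all sets have at most $k$ elements, this system is $k$-bounded. If all costs are 1, then $c_u=1$ and the system is $(|U|/W)$-bounded. For domination, the sets are the closed neighborhoods, each of cost 1.

In running times we count arithmetic operations on real numbers as single steps.

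## 3 Upper Bounds

### 3.1 Covering Routine

Fix a $K$-bounded system and an integer $t\ge1$. Put
$$d=Ke^{-t},\qquad j=\lceil d^2\rceil,\qquad m_s(u)=c_ue^s/K .$$
Thus $m_t(u)=c_u/d$. We assume throughout that $d$ exceeds a sufficiently large absolute constant.

---

**Covering Routine**

**Initialization:** Every element is *active*. Execute Steps 1 and 2 in each round $s=0,1,\dots,t$, and then execute Step 3.

**Step 1 (omitted if $s=0$):** Sample each point $z$ independently with probability $1-e^{-x(z)}$, and select all sampled points. An active element $u$ becomes *dead* if a point of $A_u$ is sampled.

**Step 2:** While some point $z$ satisfies
$$\sum_{u\text{ active},\ z\in A_u}m_s(u)>w(z),$$
select $z$. The elements in this sum become *frozen*.

**Step 3:** For each element $u$ that is still active, select a cheapest point of $A_u$.

---

The output is a cover. Let $R_s$ be the set of active elements at the end of round $s$. By Step 2, the *load* of every point satisfies
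$$\ell_s(z):=\frac1{w(z)}\sum_{u\in R_s,\ z\in A_u}m_s(u)\le1. \tag{1}$$

Define the *weight* of $u$ at the end of round $s$ by
$$M_s(u)=\begin{cases}m_s(u)&u\text{ is active},\\ m_{s'}(u)&u\text{ was frozen in round }s'\le s,\\ 0&u\text{ is dead}.\end{cases}$$

**Lemma 3.1.** *Each sequence $M_s(u)$ is a martingale, and $\mathbb E\sum_uM_s(u)\le W$. The total expected costs of Steps 1, 2 and 3 are at most*
$$tW,\qquad W,\qquad d\,\mathbb E\sum_{u\in R_t}m_t(u),$$
*respectively.*

*Proof.* An active element escapes the next Step 1 with probability $e^{-1}$. Its weight is then multiplied by $e$, whether or not the following Step 2 freezes it. Otherwise its weight becomes 0. The weights of inactive elements do not change. Since $\sum_uM_0(u)\le W$, the first assertion follows.

Step 1 costs at most $W$ per round in expectation. A point selected in Step 2 costs less than the weight it freezes, so Step 2 costs at most $\sum_uM_t(u)$ in total. In Step 3, element $u$ costs at most $c_u=d\,m_t(u)$. ∎

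### 3.2 Regularity

For an ordered pair of elements, possibly equal, define
$$\Gamma_s(a,b)=m_s(a)m_s(b)\sum_{z\in A_a\cap A_b}\frac{x(z)}{w(z)}\qquad\text{if }a,b\in R_s,$$
and $\Gamma_s(a,b)=0$ otherwise. By (1),
$$\sum_{a,b}\Gamma_s(a,b)=\sum_zx(z)w(z)\ell_s(z)^2\le W. \tag{2}$$
For $\eta>0$ put
$$h_s(\eta)=\mathbb E\sum_{a,b:\ \omega(a,b)>\eta}\Gamma_s(a,b).$$

A round $r<t$ is *regular* if, for some $\eta>0$,
$$(t-r)\,\eta\le j^{-5j}\qquad\text{and}\qquad h_r(\eta)\le 14W/j^3. \tag{3}$$
Regularity is a property of the system and of $t$, not of the random choices. The routine does not need to know which rounds are regular.

### 3.3 Overview of the Upper Bound Proof

We prove the following three lemmas in Sections 3.4, 3.5 and 3.6, respectively.

**Lemma 3.2.** *If a regular round exists, then $\mathbb E\sum_{u\in R_t}m_t(u)\le65W/d$. Hence the output has expected cost at most $(t+66)W$.*

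**Lemma 3.3.** *If $t\ge(j^{5j}+1)^{j^3}$, then a regular round exists.*

**Lemma 3.4.** *Suppose that the system comes from a fractional dominating set of a connected graph and that a regular round exists. Then the output can be extended in polynomial time to a CDS of expected size at most $(t+200)W$.*

*Proof of Theorems 1.1 and 1.2.* For Theorem 1.2 take $K=k$. Put $D=(\ln\ln K)^{1/9}$, and choose the integer $t$ with $D\le d<eD$. Then
$$j^3\ln(j^{5j}+1)=O(D^8\ln D)=o(\ln\ln K),$$
whereas $\ln t\sim\ln\ln K$. So Lemma 3.3 applies for large $K$. Moreover,
$$t+200\le\ln K-\tfrac19\ln\ln\ln K+200\le\beta(K)$$
for large $K$. Lemmas 3.2 and 3.4 give the two main assertions.

For part 1 of Theorem 1.1, take $x_v=1/(\delta+1)$ and $K=\delta+1$, and note that $\beta(K)/K$ is eventually decreasing. For part 2, compute an optimal $x$ by linear programming. Then $n/(\Delta+1)\le W\le\gamma_c$, so we may take $K=\Delta+1$. ∎

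*Proof of the upper bound in Theorem 1.3.* Take $x_v=1/(\delta+1)$ and $K=\delta+1$. Choose $t$ with $(\ln K)^{1/3}\le d<e(\ln K)^{1/3}$, and put $\eta=\delta^{-\varepsilon}$.

Distinct elements have overlap at most $\eta$, so $h_0(\eta)\le n/K^2=W/K$. Since $j\ln j=o(\ln K)$, round 0 satisfies (3) for large $\delta$. Lemma 3.4 now gives
$$\gamma_c\le(\ln K-\tfrac13\ln\ln K+200)\,n/K,$$
which implies the claim. ∎

### 3.4 Regularity Property

In this section we prove Lemma 3.2. Let $r$ and $\eta$ satisfy (3), and put $T=t-r$. Two elements are *compatible* if their overlap is at most $\eta$. No element is compatible with itself. We write $\mathbb E_s$ for expectation conditional on the history up to the end of round $s$.

The following objects are determined at the end of round $r$. Let
$$B=\{u\in R_r:\ w(z)\ge c_u/d\text{ for all }z\in A_u\},\qquad A'_u=\{z\in A_u:\ w(z)\le2c_u\}.$$
Inequality (1) at time $t$ gives $R_t\subseteq B$. Markov's inequality gives $x(A'_u)\ge\frac12$. With unit costs, we simply have $B=R_r$ and $A'_u=A_u$.

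For a point $z$, put
$$B(z)=\{u\in B:z\in A'_u\},\qquad \lambda(z)=\frac1{w(z)}\sum_{u\in B(z)}m_r(u)\le1 .$$
Thus
$$c_u/d\le w(z)\le 2c_u\qquad\text{for }u\in B(z). \tag{4}$$

Call $z$ *heavy* if $\lambda(z)\ge1/d$. A *$z$-sequence* is a sequence $(a_1,\dots,a_j)$ of pairwise compatible elements of $B(z)$. For $u\in B$ and $r\le s\le t$, define the *score*
$$Y_s(u)=\sum_{\substack{z\in A'_u\\ z\text{ heavy}}}x(z)\sum_{\substack{z\text{-sequences}\\ (u,a_2,\dots,a_j)}}\ \prod_{i=2}^j\frac{M_s(a_i)}{\lambda(z)w(z)} .$$
Summing the scores against the weights gives
$$\Phi_s:=\sum_{u\in B}M_s(u)Y_s(u)=\sum_{z\text{ heavy}}x(z)w(z)\lambda(z)\sum_{z\text{-sequences}}\ \prod_{i=1}^j\frac{M_s(a_i)}{\lambda(z)w(z)} . \tag{5}$$

We show that elements active at the end have a small total score, that most scores start large, and that scores rarely fall.

**Lemma 3.5.** $\displaystyle \mathbb E\sum_{u\in R_t}m_t(u)Y_t(u)\le4W/d$.

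*Proof.* At time $r$, the inner sum in (5) is at most 1. Hence $\Phi_r\le W$.

Consider one $z$-sequence, and let $I$ be the set of its members in $R_s$. In round $s+1$, the product of its weights is multiplied by a factor with conditional expectation
$$\exp\Big(|I|-x\Big(\bigcup_{a\in I}A_a\Big)\Big)\le\exp(j^2\eta).$$
Therefore $\mathbb E\Phi_t\le e^{j^2T\eta}W\le2W$.

By (4), each $u\in R_t\cap B(z)$ has $m_t(u)\ge w(z)/(2d)$. By (1), there are at most $2d$ such elements. The members of a $z$-sequence are distinct, so at most $2d$ of them lie in $R_t$. Since (5) is symmetric in the $j$ positions,
$$j\sum_{u\in R_t}m_t(u)Y_t(u)\le2d\,\Phi_t .$$
Take expectations and use $j\ge d^2$. ∎

**Lemma 3.6.** *Let $B_0=\{u\in B:Y_r(u)<\frac14\}$. Then $\mathbb E\sum_{u\in B_0}m_r(u)\le32W/d$.*

*Proof.* We have $Y_r(u)\le x(A'_u)$ for every $u\in B$, and
$$\sum_{u\in B}m_r(u)\big(x(A'_u)-Y_r(u)\big)=\sum_zx(z)w(z)\lambda(z)-\Phi_r. \tag{6}$$
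Points that are not heavy contribute at most $W/d$ to the right side.

For a heavy point $z$, draw $j$ elements of $B(z)$ independently, with probabilities proportional to $m_r$. The contribution of $z$ is $x(z)w(z)\lambda(z)$ times the probability that the result is not a $z$-sequence. By a union bound and $\lambda(z)\ge1/d$, this contribution is at most
$$\binom j2\,d\,\frac{x(z)}{w(z)}\sum_{\substack{a,b\in B(z)\\ \omega(a,b)>\eta}}m_r(a)m_r(b).$$
Hence the expectation of (6) is at most
$$\frac Wd+\binom j2d\,h_r(\eta)\le\frac Wd+\frac{7dW}j\le\frac{8W}d .$$
Each $u\in B_0$ contributes at least $m_r(u)/4$ to the left side of (6). ∎

Now fix the history up to round $r$ and an element $u\in B$. Let $\mathbb Q$ be the law of the remaining rounds, conditioned on no point of $A_u$ being sampled in any Step 1. This event has probability $e^{-T}$. Under $\mathbb Q$, all other points are sampled independently as before.

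For $z\in A'_u$, let $C(z)$ be the set of elements of $B(z)$ compatible with $u$, and put
$$L_s(z)=\frac1{w(z)}\sum_{b\in C(z)}M_s(b).$$
This sum includes frozen elements, so (1) does not bound it. The next lemma controls it by the standard argument for increasing processes with bounded potential; compare [10].

**Lemma 3.7.** *For $r\le s\le t$ and $z\in A'_u$, we have $\mathbb E^{\mathbb Q}L_s(z)^{2j-4}\le5(24j)^{2j}$.*

*Proof.* Let $F_s$ be the part of $L_s(z)$ contributed by frozen elements. Then $F_r=0$ and $F_s$ is nondecreasing. By (1), we have $L_s(z)\le1+F_t$, and $F_s$ grows by at most $e<3$ in one round.

Under $\mathbb Q$, the conditional expectation of the weight of $b\in C(z)$ grows by a factor at most $e^{\omega(u,b)}\le e^\eta$ per round. Any increase of $F$ after round $s$ comes from elements of $R_s$. By (1) again,
$$\mathbb E^{\mathbb Q}_s[F_t-F_s]\le e^{T\eta}\le2 .$$

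Let $i\ge0$ be an integer. When $F$ first exceeds $7i$, it is at most $7i+3$. By Markov's inequality, it then goes on to exceed $7(i+1)$ with conditional probability at most $\frac12$. Hence $\mathbb Q(F_t>7i)\le2^{-i}$, and
$$\mathbb E^{\mathbb Q}(1+F_t)^{2j}\le\sum_{i\ge1}(8i)^{2j}2^{1-i}\le5(24j)^{2j}.$$
The last step uses $i^{2j}2^{-i/2}\le(3j)^{2j}$. ∎

**Lemma 3.8.** *If $Y_r(u)\ge\frac14$, then $\mathbb Q\big(Y_t(u)<\frac18\big)\le1/d$.*

*Proof.* All expectations in this proof are under $\mathbb Q$. Write $Y_s(u)=\sum_\tau y_s(\tau)$, with one term for each $\tau=(z;u,a_2,\dots,a_j)$ in the definition of the score.

Fix $s$ with $r\le s<t$, and define
$$I_\tau=\{a_2,\dots,a_j\}\cap R_s,\qquad A_\tau=\Big(\bigcup_{a\in I_\tau}A_a\Big)\setminus A_u .$$
Then $y_{s+1}(\tau)=\rho_\tau y_s(\tau)$, where $\rho_\tau=e^{|I_\tau|}$ if no point of $A_\tau$ is sampled in round $s+1$, and $\rho_\tau=0$ otherwise. By compatibility,
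$$1\le\mathbb E_s\rho_\tau=e^{|I_\tau|-x(A_\tau)}\le e^{j^2\eta}\le2 .$$
In particular, $Y_s(u)$ is a submartingale. Since $x(A_\tau)\le j$, we also have
$$\operatorname{Cov}_s(\rho_\tau,\rho_{\tau'})=\mathbb E_s\rho_\tau\,\mathbb E_s\rho_{\tau'}\big(e^{x(A_\tau\cap A_{\tau'})}-1\big)\le4e^j\sum_{a\in I_\tau}\sum_{b\in I_{\tau'}}\omega(a,b).$$

For a heavy point $z\in A'_u$ and $a\in C(z)\cap R_s$, the terms at $z$ that contain $a$ have total value at most
$$x(z)\,j\,d^{\,j-1}\,\frac{m_s(a)}{w(z)}\,L_s(z)^{j-2}.$$
Consequently
$$\operatorname{Var}_sY_{s+1}(u)\le4e^jj^2d^{2j-2}\sum_{z,z'\in A'_u}x(z)x(z')\,\kappa(z,z')\,L_s(z)^{j-2}L_s(z')^{j-2}, \tag{7}$$
where
$$\kappa(z,z')=\sum_{a\in C(z)\cap R_s}\ \sum_{b\in C(z')\cap R_s}\frac{m_s(a)m_s(b)}{w(z)w(z')}\,\omega(a,b).$$

We bound the row sums of $\kappa$. For a fixed $b$, the points $z'\in A'_u$ with $b\in C(z')$ have total mass at most $\eta$, because they lie in $A_u\cap A_b$. Each has cost at least $c_u/d$. For a fixed $a\in C(z)$, inequalities (1) and (4) give
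$$\sum_{b\in R_s}m_s(b)\,\omega(a,b)=\sum_{z''\in A_a}x(z'')w(z'')\ell_s(z'')\le c_a\le d\,w(z)\le2d\,c_u .$$
Combining these facts with $\ell_s(z)\le1$, we obtain
$$\sum_{z'\in A'_u}x(z')\kappa(z,z')\le2d^2\eta .$$

The kernel $\kappa$ is symmetric and nonnegative. Applying $\alpha\alpha'\le(\alpha^2+\alpha'^2)/2$ to the two powers of $L_s$ in (7) therefore yields
$$\operatorname{Var}_sY_{s+1}(u)\le8e^jj^2d^{2j}\,\eta\sum_{z\in A'_u}x(z)L_s(z)^{2j-4}.$$

Sum over the $T$ rounds, and use Lemma 3.7, (3) and $d^2\le j$. The martingale part of $Y_t(u)-Y_r(u)$ has variance at most
$$T\eta\cdot40\,e^jj^2\,j^j\,(24j)^{2j}\le j^{-j}$$
for large $j$. The remaining part is nonnegative, since $Y_s(u)$ is a submartingale. Chebyshev's inequality gives
$$\mathbb Q\big(Y_t(u)<\tfrac18\big)\le64j^{-j}\le1/d .\qquad∎$$

*Proof of Lemma 3.2.* Split $R_t\subseteq B$ into three classes.

The first class is $R_t\cap B_0$. Its expected weight is at most $32W/d$, by Lemma 3.6 and the martingale property.

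The second class consists of the elements of $R_t\setminus B_0$ with $Y_t(u)<\frac18$. Membership in $R_t$ implies the event defining $\mathbb Q$. By Lemma 3.8, an element $u\in B\setminus B_0$ contributes, conditionally on the history up to round $r$, at most
$$m_t(u)\,e^{-T}/d=m_r(u)/d .$$
So this class has expected weight at most $W/d$.

Every remaining element has $Y_t(u)\ge\frac18$. By Lemma 3.5, these elements have expected weight at most $32W/d$.

The total is $65W/d$. The bound on the cost follows from Lemma 3.1. ∎

### 3.5 Existence of a Regular Round

For $0\le s<t$ put
$$\nu_s=\mathbb E\sum_{a,b}\big(e^{\omega(a,b)}-1\big)\Gamma_s(a,b).$$

**Lemma 3.9.** *We have $\sum_{s<t}\nu_s\le7W$. For every $\eta>0$,*
$$h_s(\eta)\le\nu_s/\eta\qquad\text{and}\qquad h_{s+1}(\eta)\le h_s(\eta)+\nu_s .$$

*Proof.* Two active elements $a,b$ both escape the next Step 1 with probability $e^{-2+\omega(a,b)}$. Passing from $m_s$ to $m_{s+1}$ multiplies the product of their weights by $e^2$. Thus Step 1 multiplies $\Gamma_s(a,b)$ by $e^{\omega(a,b)}$ in conditional expectation, and Step 2 can only decrease it. This proves the bound on $h_{s+1}$. The bound on $h_s$ follows from $e^\omega-1\ge\omega$.

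For the first assertion, consider the quantity (2). Step 1 of round $s+1$ increases its expectation by $\nu_s$. Let $\ell^-(z)\le e$ be the load just after that step. Step 2 decreases (2) by
$$\sum_zx(z)w(z)\big(\ell^-(z)^2-\ell_{s+1}(z)^2\big)\le2e\sum_zx(z)w(z)\big(\ell^-(z)-\ell_{s+1}(z)\big).$$
Since $x(A_u)=1$, the last sum is exactly the weight frozen in this round.

By Lemma 3.1, the expected weight frozen over all rounds is at most $W$. The quantity (2) is nonnegative at time 0 and at most $W$ at time $t$. Hence $\sum_s\nu_s\le(1+2e)W\le7W$. ∎

*Proof of Lemma 3.3.* Put $\Lambda=j^{5j}$. For $i=1,\dots,j^3$, let
$$J_i=\{s:\ t-(\Lambda+1)^i\le s<t-(\Lambda+1)^{i-1}\}.$$
These are disjoint intervals of rounds. By Lemma 3.9, one of them satisfies
$$\sum_{s\in J_i}\nu_s\le7W/j^3 .$$

For this $i$, put
$$T=(\Lambda+1)^{i-1},\qquad r=t-T,\qquad \eta=\frac1{\Lambda T}=\frac1{|J_i|}.$$
Some $s\in J_i$ has $\nu_s\le7W\eta/j^3$, and hence $h_s(\eta)\le7W/j^3$. Applying the last inequality of Lemma 3.9 to the rounds $s,\dots,r-1$ gives $h_r(\eta)\le14W/j^3$. Since $T\eta=j^{-5j}$, round $r$ is regular. ∎

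### 3.6 Connectivity

The count of components below is the usual random-order argument; a count of this kind also underlies [2].

*Proof of Lemma 3.4.* Give each point $z$ an independent Poisson process of rate $x(z)$. Sample $z$ in round $s$ if its process has an arrival in $(s-1,s]$. This implements Step 1.

The first arrival among the points of a vertex $v$ occurs at an exponential time of rate $x_v$, and these times are independent. The set $D_1$ of vertices selected in Step 1 consists of those whose time is at most $t$.

In each component of $G[D_1]$, the earliest vertex is earlier than all its neighbors in $G$. A given vertex $v$ has this property with probability
$$\frac{x_v}{\sum_{v'\in N[v]}x_{v'}}\le x_v .$$
So $G[D_1]$ has at most $W$ components in expectation.

By Lemmas 3.1 and 3.2, Steps 2 and 3 add at most $66W$ vertices in expectation. The output is therefore a dominating set with at most $67W$ components in expectation.

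If a dominating set of a connected graph is disconnected, two of its components are at distance at most 3. Adding at most two vertices then reduces the number of components. Repeating this gives a CDS of expected size at most
$$tW+66W+134W=(t+200)W.\qquad∎$$

## 4 Lower Bounds

The remaining half of Theorem 1.3 is a known property of random graphs; see [11] for sharper statements. We include the short calculation. It also shows that the saving in Theorems 1.1 and 1.2 cannot exceed $(2+o(1))\ln\ln K$, with $K=k$ in the latter.

**Lemma 4.1.** *For all large $n$ there is a connected graph on $n$ vertices in which all degrees are $(1+O(n^{-1/4}))\,n^{2/3}$, any two distinct vertices have closed neighborhoods sharing at most $\delta^{2/3}$ vertices, and*
$$\gamma\ge(\ln\delta-2\ln\ln\delta-2)\,n/\delta .$$

*Proof.* Take the random graph $G(n,p)$ with $p=n^{-1/3}$. By Chernoff's bound, with probability $1-o(1)$ all degrees are as stated and every pair of vertices has between $\frac12n^{1/3}$ and $2n^{1/3}$ common neighbors. Such a graph is connected and satisfies the condition on neighborhoods.

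Put $L=\ln(np)$ and $q=\lfloor(L-2\ln L-1)/p\rfloor$. A fixed set of $q$ vertices is dominating with probability at most
$$\exp\big(-(n-q)(1-p)^q\big)\le\exp\big(-(e-o(1))L^2/p\big).$$
The number of such sets is at most
$$(en/q)^q\le\exp(L^2/p).$$
So with probability $1-o(1)$ we have
$$\gamma\ge q+1>(L-2\ln L-1)/p .$$
Substituting $np=(1+O(n^{-1/4}))\delta$ gives the stated bound. ∎

## References

[1] N. Alon. Transversal numbers of uniform hypergraphs. *Graphs Combin.* 6, 1990.

[2] N. Alon. Spanning trees with few non-leaves. *Israel J. Math.* 256, 2023.

[3] V. I. Arnautov. Estimation of the exterior stability number of a graph by means of the minimal degree of the vertices. *Prikl. Mat. i Programmirovanie* 11, 1974.

[4] Y. Caro, D. B. West and R. Yuster. Connected domination and spanning trees with many leaves. *SIAM J. Discrete Math.* 13, 2000.

[5] V. Chvátal. A greedy heuristic for the set-covering problem. *Math. Oper. Res.* 4, 1979.

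[6] R. Duh and M. Fürer. Approximation of $k$-set cover by semi-local optimization. *STOC*, 1997.

[7] P. Frankl and V. Rödl. Near perfect coverings in graphs and hypergraphs. *European J. Combin.* 6, 1985.

[8] M. Fürer and H. Yu. Packing-based approximation algorithm for the $k$-set cover problem. *ISAAC*, 2011.

[9] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[10] A. M. Garsia. *Martingale Inequalities*. Benjamin, 1973.

[11] R. Glebov, A. Liebenau and T. Szabó. On the concentration of the domination number of the random graph. *SIAM J. Discrete Math.* 29, 2015.

[12] M. Goto and K. M. Kobayashi. Connected domination in grid graphs. arXiv:2109.14108, 2021.

[13] J. R. Griggs. Spanning trees and domination in hypercubes. arXiv:1905.13292, 2019.

[14] S. Guha and S. Khuller. Approximation algorithms for connected dominating sets. *Algorithmica* 20, 1998.

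[15] A. Gupta, E. Lee and J. Li. A local search-based approach for set covering. *SOSA*, 2023.

[16] R. Hassin and A. Levin. A better-than-greedy approximation algorithm for the minimum set cover problem. *SIAM J. Comput.* 35, 2005.

[17] S. Jahanbekam. Spanning trees with many leaves in graphs of minimum degree at least 7. arXiv:2609.30354, 2026.

[18] D. S. Johnson. Approximation algorithms for combinatorial problems. *J. Comput. System Sci.* 9, 1974.

[19] D. J. Kleitman and D. B. West. Spanning trees with many leaves. *SIAM J. Discrete Math.* 4, 1991.

[20] C. Li and B. Zhou. On Alon's problem concerning the difference between connected domination number and domination number. arXiv:2609.29623, 2026.

[21] L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Math.* 13, 1975.

[22] C. Payan. Sur le nombre d'absorption d'un graphe simple. *Cahiers Centre Études Recherche Opér.* 17, 1975.

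[23] L. Ruan, H. Du, X. Jia, W. Wu, Y. Li and K.-I. Ko. A greedy approximation for minimum connected dominating sets. *Theoret. Comput. Sci.* 329, 2004.

[24] P. Slavík. A tight analysis of the greedy algorithm for set cover. *J. Algorithms* 25, 1997.

[25] A. Srinivasan and N. S. Narayanaswamy. The connected domination number of grids. arXiv:2011.11328, 2020.

[26] S. K. Stein. Two combinatorial covering theorems. *J. Combin. Theory Ser. A* 16, 1974.

[27] L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC*, 2001.
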